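\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf Sharp constants and pointwise rates in the vanishing viscosity limit for convex Hamilton-Jacobi equations}
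\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For uniformly convex Hamiltonians $\cH(x,p)$, the vanishing viscosity error is known to be of order $\eps|\log\eps|$. We find the best constant in this rate for each such Hamiltonian, with terminal data that are only Lipschitz. It is half the supremum of $\Tr(\nabla^2_{pp}\cH)^{-1}$ below the energy level of the data. For semiconcave data, we prove a two-sided Cole-Hopf formula. It relates the logarithm to the dimension of the singularities and characterises the points where the rate is $O(\eps)$, which have full measure. For Hamiltonians depending only on $p$, we determine the rate for every convex Hamiltonian up to a factor $\log|\log\eps|$. The exact order is $\eps^{m/(2m-2)}$ for $|p|^m$, $m>2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a horizon $T>0$ and a Lipschitz function $g:\R^d\to\R$, we compare the solution of
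\begin{equation}\label{eq:visc}
-\partial_t\varphi^\eps_t+\cH(x,\nabla\varphi^\eps_t)=\frac\eps2\Delta\varphi^\eps_t,\qquad \varphi^\eps_T=g,
\end{equation}
where $\eps\in(0,1/2]$, with the viscosity solution of
\begin{equation}\label{eq:inv}
-\partial_t\varphi^0_t+\cH(x,\nabla\varphi^0_t)=0,\qquad \varphi^0_T=g .
\end{equation}
Unless stated otherwise, $\cH$ satisfies the hypotheses of Chaintron and Daudin \cite{CD}, recalled in Assumption \ref{ass} below. Our starting point is their main result.

\begin{theorem}[Known rate \cite{CD}]\label{thm:known}
If $g$ is also semiconcave and $\nabla^2_{pp}\cH\geq\theta\,\mathrm{Id}$, then
\[ -\frac d\theta\,\eps|\log\eps|-C\eps\leq\varphi^\eps-\varphi^0\leq C\eps . \]
\end{theorem}

The leading constant is printed as $d$ in \cite{CD}. The factor $1/\theta$ appears in their key proposition and cannot be omitted. For $\theta=1$, their example shows that the constant is at least $(d-1)/2$.

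Our first result removes the semiconcavity assumption and gives the best constant for each Hamiltonian. For $E\in\R$, set
\begin{align*}
\cG_E&:=\{g\text{ Lipschitz}:\ \cH(x,\nabla g(x))\leq E\text{ a.e.}\},\\
\kappa_E&:=\sup\big\{\Tr\big[\nabla^2_{pp}\cH(x,p)^{-1}\big]:\ \cH(x,p)\leq E\big\}.
\end{align*}
Every Lipschitz function belongs to $\cG_E$ for large $E$, and $\kappa_E\leq d/\theta$ in the setting of Theorem \ref{thm:known}.

\begin{theorem}[Sharp constant]\label{thm:sharp}
Let $E>\sup_x\cH(x,0)$.
\begin{enumerate}[(i)]
\item There exists $C=C(\cH,d,T,E)$ such that, for all $g\in\cG_E$, $\eps\in(0,1/2]$ and $(t,x)\in[0,T]\times\R^d$,
\[ |\varphi^\eps_t(x)-\varphi^0_t(x)|\leq\frac{\kappa_E}2\,\eps\log\Big(1+\frac{T-t}\eps\Big)+C\eps . \]
\item The constant is optimal on both sides. For every $k<\kappa_E$, there exist $g_+,g_-\in\cG_E$, with $g_-$ of class $\mathcal C^2$ and $\nabla^2g_-$ bounded, such that the solutions with datum $g_\pm$ satisfy
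\[ \liminf_{\eps\to0}\ \sup_{t,x}\ \frac{\pm(\varphi^\eps_t(x)-\varphi^0_t(x))}{\eps|\log\eps|}\geq\frac k2 . \]
\end{enumerate}
\end{theorem}

It is asked in \cite{CD} how the logarithm and its prefactor are related to the singularities of $\nabla\varphi^0_t$. This calls for the error at a given point. Introduce the Lagrangian and the action,
\[ \cL(x,v):=\sup_p\{-v\cdot p-\cH(x,p)\},\qquad A_\tau(x,y):=\inf_{\gamma(0)=x,\ \gamma(\tau)=y}\int_0^\tau\cL(\gamma,\dot\gamma)\dd r . \]
For $t<T$, the extra cost of ending at $y$ is $F_{t,x}(y):=A_{T-t}(x,y)+g(y)-\varphi^0_t(x)\geq0$. For $a>0$, let
\[ I^\eps_a(t,x):=\big(\eps(T-t)\big)^{-d/2}\int_{\R^d}e^{-aF_{t,x}(y)/\eps}\dd y . \]

\begin{theorem}[Two-sided Cole-Hopf formula]\label{thm:CH}
Let $g$ be Lipschitz and semiconcave. There exist $R,\eps_0>0$, depending only on $(\cH,d,T,\Lip g)$, with the following property. If $0<\theta\,\mathrm{Id}\leq\nabla^2_{pp}\cH\leq\Theta\,\mathrm{Id}$ for $|p|\leq R$, then for $\eps\leq\min(\eps_0,T-t)$,
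\begin{equation}\label{eq:CH}
\frac\eps\Theta\log I^\eps_\Theta(t,x)-C\eps\ \leq\ \varphi^0_t(x)-\varphi^\eps_t(x)\ \leq\ \frac\eps\theta\log I^\eps_\theta(t,x)+C\eps,
\end{equation}
where $C$ does not depend on $(\eps,t,x)$.
\end{theorem}

The error is thus governed by the size of the set of almost optimal endpoints. We measure this size and the associated dimension by
\[ \cN_{t,x}(\delta):=\delta^{-d/2}\,\big|\{F_{t,x}\leq\delta\}\big|,\qquad \mathfrak d(t,x):=\limsup_{\delta\to0}\frac{2\log\cN_{t,x}(\delta)}{|\log\delta|}. \]
Let $D^*\varphi^0_t(x)$ be the set of limits of $\nabla\varphi^0_t(x_n)$ along sequences $x_n\to x$.

\begin{corollary}[Rate and singularities]\label{cor:sing}
In the setting of Theorem \ref{thm:CH}, let $t<T$.
\begin{enumerate}[(i)]
\item For every $x$,
\[ \frac{\mathfrak d(t,x)}{2\Theta}\leq\limsup_{\eps\to0}\frac{\varphi^0_t(x)-\varphi^\eps_t(x)}{\eps|\log\eps|}\leq\frac{\mathfrak d(t,x)}{2\theta}, \]
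and $\mathfrak d(t,x)$ lies between the upper Minkowski dimension of $D^*\varphi^0_t(x)$ and $d$.
\item We have $\varphi^\eps_t(x)-\varphi^0_t(x)=O(\eps)$ if and only if $\cN_{t,x}$ is bounded. This holds whenever $\varphi^0_t$ has a second-order expansion at $x$, hence for a.e.\ $x$.
\item For every unit ball $B$, $\int_B\exp\big(2\theta|\varphi^\eps_t-\varphi^0_t|/\eps\big)\dd x\leq C$, with $C$ independent of $(\eps,t,B)$. In particular, the rate is $O(\eps)$ in $L^q_{\rm loc}$ for every finite $q$.
\end{enumerate}
\end{corollary}

Our last result drops Assumption \ref{ass}. Let $\cH=h(p)$ be locally Lipschitz, and let $K\subset\R^d$ be compact and convex. Denote by $\cE_K(\eps)$ the supremum of $\|\varphi^\eps-\varphi^0\|_\infty$ over all Lipschitz $g$ with $\nabla g\in K$ a.e. With $Z$ a standard Gaussian vector, set
\[ \ell(v):=\max_{p\in K}\{-v\cdot p-h(p)\},\qquad \ell^\sigma(v):=\E\,\ell(v+\sqrt\sigma Z),\qquad \omega(\sigma):=\|\ell^\sigma-\ell\|_\infty . \]

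\begin{theorem}[Beyond uniform convexity]\label{thm:convex}
If $h$ is convex on $K$, then for a dimensional constant $C_d$,
\begin{equation}\label{eq:convex}
\frac1{C_d}\sup_{0<s\leq T}\ s\,\omega\Big(\frac\eps s\Big)\Big(1+\log\frac Ts\Big)\leq\cE_K(\eps)\leq C_d\int_0^T\omega\Big(\frac\eps s\Big)\dd s .
\end{equation}
The two sides differ by a factor $O(\log|\log\eps|)$ at most. When $K$ is a ball centred at $0$, the following also hold.
\begin{enumerate}[(i)]
\item If $h(p)=|p|^m/m$ with $m>2$, then $\cE_K(\eps)$ is exactly of order $\eps^{m/(2m-2)}$.
\item Let $h$ be any $\mathcal C^2$ function, convex or not. Then $\cE_K(\eps)=O(\eps|\log\eps|)$ if and only if $\nabla^2h$ is positive definite throughout $K$ or negative definite throughout $K$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:sharp} and \ref{thm:CH} are proved in Section \ref{sec:UC}, and Theorem \ref{thm:convex} in Section \ref{sec:conv}.

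\subsection{Earlier work}

The general rate $O(\sqrt\eps)$ goes back to \cite{F64,CL}, and the rate $O(\eps)$ in the region of strong regularity to \cite{F71}. The order $\eps|\log\eps|$ was obtained for the quadratic Hamiltonian in dimension one in \cite{QSTY}. For uniformly convex Hamiltonians it is due independently to \cite{CD} and to Cirant and Goffi \cite{CG}. Both use entropy estimates for an adjoint Fokker-Planck equation; see \cite{Qi} for degenerate viscous equations. Lipschitz data are covered in \cite{CD} when $\cH=|p|^2/2$. They are covered in \cite{CG} on the torus, with a constant that blows up like $(T-t)^{-1/2}$.

The closest results to Theorems \ref{thm:sharp} and \ref{thm:CH} are those of Liu, Tran and Yu \cite{LTY} on the homogenization of $\frac12|p|^2+V(x/\eps)$. Through the exact Cole-Hopf transform, they obtain the constant $d/2$ for Lipschitz data, and the rate $O(\eps)$ almost everywhere for semiconcave data. According to \cite[Remark 1.3]{LWZ}, an extension of their $\eps|\log\eps|$ homogenization rate to strictly convex Hamiltonians has been announced. We have not seen that work, whose setting meets ours when $\cH$ does not depend on $x$.

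Corollary \ref{cor:sing}(ii) confirms the almost everywhere rate expected in \cite[Remark 3.3]{CG}, and (iii) strengthens, for uniformly convex $\cH$, the $L^1$ rate of \cite{CGM}. For $|p|^m$ and semiconcave data, \cite{CG} proves the rate $O(\eps^\beta)$ for $\beta$ below an explicit threshold, and leaves the optimal exponent open. Theorem \ref{thm:convex}(i) gives this exponent, and Remark \ref{rem:torus} covers their periodic setting with a source term.

\subsection{Control interpretation}

We use the classical representations \cite{CS,FS}
\begin{gather}
\varphi^0_t=S_{T-t}g,\qquad S_\tau f(x):=\min_y\{A_\tau(x,y)+f(y)\},\notag\\
\varphi^\eps_t(x)=\inf_\alpha\E\Big[\int_t^T\cL(X_s,\alpha_s)\dd s+g(X_T)\Big],\qquad \mathrm dX_s=\alpha_s\dd s+\sqrt\eps\dd B_s,\quad X_t=x.\label{eq:control}
\end{gather}
Reversing time amounts to replacing $\cH$ by $\check\cH(x,p):=\cH(x,-p)$. This Hamiltonian satisfies the same assumptions and has the same $\kappa_E$. Its class of data is $-\cG_E$, and its semigroup is $\check S_\tau f(y)=\min_x\{f(x)+A_\tau(x,y)\}$.

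\subsection{Open questions}

Two points remain unsettled. When $\theta<\Theta$, we do not compute the exact coefficient of $\eps|\log\eps|$ at a given point. By Remark \ref{rem:aniso}, both bounds in Corollary \ref{cor:sing}(i) are attained, so a formula must involve more than $\mathfrak d$. We also do not close the possible $\log|\log\eps|$ gap in \eqref{eq:convex} for arbitrary convex $h$.

\section{Uniformly convex Hamiltonians}\label{sec:UC}

\begin{assumption}\label{ass}
The Hamiltonian is $\mathcal C^2$ and satisfies the following.
\begin{enumerate}[(i)]
\item For some $c,C>0$, $c|p|^2-C\leq\cH(x,p)\leq c^{-1}|p|^2+C$ and $|\nabla_x\cH(x,p)|\leq C(1+|p|)$.
\item For every $R$, $\nabla^2_{xx}\cH$ and $\nabla^2_{xp}\cH$ are bounded on $\{|p|\leq R\}$.
\item For every $R$, there exist $\theta_R,\Theta_R>0$ with $\theta_R\mathrm{Id}\leq\nabla^2_{pp}\cH\leq\Theta_R\mathrm{Id}$ on $\{|p|\leq R\}$.
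\end{enumerate}
\end{assumption}

We take two groups of standard facts for granted. The first concerns \eqref{eq:visc}; see \cite{CD} and its references. The solution is continuous on $[0,T]\times\R^d$ and $\mathcal C^{1,2}$ for $t<T$. Uniformly in $\eps$,
\begin{equation}\label{eq:apriori}
|\nabla\varphi^\eps|\leq L,\qquad\text{and}\qquad\nabla^2\varphi^\eps\leq\lambda\,\mathrm{Id}\ \text{ if $g$ is semiconcave},
\end{equation}
where $L=L(\cH,d,T,\Lip g)$ and $\lambda\geq0$. Comparison holds for continuous viscosity sub- and supersolutions that are Lipschitz in $x$, uniformly in $t$.

The second is Tonelli's theory \cite[Chapter 6]{CS}. The Lagrangian grows quadratically. Its derivatives up to order two are bounded on $\{|v|\leq R\}$, and bounded velocities correspond to bounded momenta. Minimisers $\gamma$ for $A_\tau(x,y)$ exist and are $\mathcal C^2$. With the momentum $p:=-\nabla_v\cL(\gamma,\dot\gamma)$,
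\begin{equation}\label{eq:ham}
\dot\gamma=-\nabla_p\cH(\gamma,p),\qquad\dot p=\nabla_x\cH(\gamma,p),\qquad\nabla^2_{vv}\cL(\gamma,\dot\gamma)=\nabla^2_{pp}\cH(\gamma,p)^{-1},
\end{equation}
and the energy $\cH(\gamma,p)$ is constant.

\subsection{Proof outline}

The following observation is immediate from the definition of viscosity solutions.
\begin{quote}
$(\ast)$ Let $u$ be a subsolution of the equation in \eqref{eq:inv}, with $\Delta u_s\geq-k(s)$ in the viscosity sense and $k$ continuous. Then $u_s-\frac\eps2\int_s^Tk$ is a subsolution of the equation in \eqref{eq:visc}. Likewise, if $u$ is a supersolution with $\Delta u_s\leq k(s)$, then $u_s+\frac\eps2\int_s^Tk$ is a viscous supersolution.
\end{quote}
A second variation of the action, in the spirit of Li and Yau \cite{LY}, gives $\Delta S_\tau f\leq\kappa_E/\tau+C$. With $(\ast)$, this bounds $\varphi^\eps$ from above. For the lower bound, we replace the sup-convolution of \cite{CD} by the reversed semigroup $\check S$, a regularisation familiar from weak KAM theory \cite{Ber}. It produces an exact subsolution with the opposite bound on the Laplacian.

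For Theorem \ref{thm:CH}, the linearity behind the Cole-Hopf transform survives as two inequalities. The operation $(u_i)\mapsto-\frac\eps a\log\sum_ie^{-au_i/\eps}$ preserves subsolutions if $a=\theta$, and supersolutions if $a=\Theta$. We apply it with one barrier for each cell of a grid of endpoints. Our subsolutions only live for a short time, and a change of variables covers the remaining time.

\subsection{Lipschitz terminal data}

\begin{lemma}[Moving the endpoints]\label{lem:end}
Let $0<\tau\leq T+1$ and $|y-x|\leq M\tau$. Let $\gamma$ be a minimiser for $A_\tau(x,y)$, with momentum $p$. There exists $C=C(\cH,d,T,M)$ such that $|p|\leq C$ and, for $|z|\leq M\tau$,
\begin{align*}
A_\tau(x+z,y)&\leq A_\tau(x,y)+p(0)\cdot z+C|z|^2/\tau,\\
A_\tau(x,y+z)&\leq A_\tau(x,y)-p(\tau)\cdot z+C|z|^2/\tau.
\end{align*}
Moreover, $A_\tau(\cdot,y)$ is touched from above at $x$ by a $\mathcal C^2$ function whose Laplacian at $x$ is at most $\tau^{-2}\int_0^\tau\Tr[\nabla^2_{pp}\cH(\gamma,p)^{-1}]\dd r+C$.
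\end{lemma}

\begin{proof}
Comparison with a segment gives $A_\tau(x,y)\leq C\tau$, so $|\dot\gamma|\leq C$ at some time. Conservation of energy then bounds $p$ at all times.

The action of $r\mapsto\gamma(r)+(1-r/\tau)z$ is a $\mathcal C^2$ function of $z$. It dominates $A_\tau(x+z,y)$, with equality at $z=0$. By \eqref{eq:ham}, its gradient at $0$ is $p(0)$. For $|z|\leq M\tau$, its Hessian is $\tau^{-2}\int_0^\tau\nabla^2_{vv}\cL\dd r+O(1)$, evaluated along the perturbed curve. This proves the claims in the first variable. For the second variable, use $\gamma(r)+rz/\tau$.
\end{proof}

\begin{lemma}[Laplacian bound]\label{lem:lap}
For $f\in\cG_E$ and $0<\tau\leq T+1$, the optimal curves for $S_\tau f$ have energy at most $E$, and
\[ S_\tau f\in\cG_E,\qquad|S_\tau f-f|\leq C\tau,\qquad\Delta S_\tau f\leq\frac{\kappa_E}\tau+C, \]
the last bound being in the viscosity sense. Here $C=C(\cH,d,T,E)$.
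\end{lemma}

\begin{proof}
Let $\gamma$ be optimal for $S_\tau f(x)$, with endpoint $y$. By Lemma \ref{lem:end}, $f(y+z)\geq f(y)+p(\tau)\cdot z-O(|z|^2)$. Hence $p(\tau)$ belongs to Clarke's generalised gradient of $f$ at $y$. This set is the convex hull of the limits of $\nabla f(y_n)$, where $y_n\to y$ avoids any given null set \cite[Theorem 2.5.1]{Cla}. By convexity, $\cH(y,p(\tau))\leq E$, and so $\cH(\gamma,p)\leq E$ at all times.

The speed of $\gamma$ is therefore bounded in terms of $E$, which gives $|S_\tau f-f|\leq C\tau$. Since $A_\tau(\cdot,y)+f(y)$ touches $S_\tau f$ from above at $x$, Lemma \ref{lem:end} gives the Laplacian bound. It also shows that $S_\tau f$ is Lipschitz, with gradient $p(0)$ at points of differentiability. Thus $S_\tau f\in\cG_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Fix $t$ and let $f:=S_{T-t+\eps}g=S_\eps\varphi^0_t$. By Lemma \ref{lem:lap}, $f\in\cG_E$ and $|f-\varphi^0_t|\leq C\eps$.

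The function $u_s:=S_{T-s+\eps}g$ solves the first-order equation, with $u_t=f$, $u_T\geq g-C\eps$ and $\Delta u_s\leq\kappa_E/(T-s+\eps)+C$. By $(\ast)$ and comparison,
\[ \varphi^\eps_t\leq f+\frac{\kappa_E}2\eps\log\frac{T-t+\eps}\eps+C\eps . \]

For the other inequality, set for $s\in[t,T]$
\[ \psi_s(y):=\max_x\{f(x)-A_{s-t+\eps}(x,y)\}=-\check S_{s-t+\eps}(-f)(y). \]
The definition of $f$ gives $\psi_T\leq g$. Lemma \ref{lem:lap} for $\check\cH$ gives $\psi_s\in\cG_E$, $\psi_t\geq f-C\eps$ and $\Delta\psi_s\geq-\kappa_E/(s-t+\eps)-C$. Extending curves by a segment, we get for every $v$
\[ \psi_{s+\delta}(y+\delta v)\geq\psi_s(y)-\delta\cL(y,v)-o(\delta)\qquad\text{as }\delta\downarrow0. \]
Hence a test function $\zeta$ touching $\psi$ from above satisfies $-\partial_s\zeta-v\cdot\nabla\zeta-\cL(y,v)\leq0$ for every $v$, and $\psi$ is a subsolution of \eqref{eq:inv}. By $(\ast)$ and comparison,
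\[ \varphi^\eps_t\geq f-\frac{\kappa_E}2\eps\log\frac{T-t+\eps}\eps-C\eps.\qedhere \]
\end{proof}

\begin{rem}[Regularity in $x$]
Lipschitz dependence on $x$ would not be enough. Take $\cH=\frac12|p|^2-\min(|x|,1)$ and $g=0$, so that $\varphi^0_0(0)=0$. Let $\chi\leq0$ be smooth and compactly supported, with $\Delta\chi\geq2$ on the unit ball. For a small $a>0$ independent of $\eps$, the function $\frac a2\eps^{2/3}(T-t)+a\eps\chi(\eps^{-2/3}x)$ is a subsolution of \eqref{eq:visc}. Thus $\varphi^\eps_0(0)\geq\frac a2T\eps^{2/3}-C\eps$.
\end{rem}

\subsection{Semiconcave terminal data}

In this section, $g$ is Lipschitz and semiconcave. The radius $R\geq L$ is a bound for the gradients of the barriers built below, and $\theta,\Theta$ are as in Theorem \ref{thm:CH}. We write $\cP[u]:=-\partial_tu+\cH(x,\nabla u)-\frac\eps2\Delta u$.

\begin{lemma}[Superposition]\label{lem:sup}
Let $u_1,\dots,u_n$ be $\mathcal C^{1,2}$ with $|\nabla u_i|\leq R$, and let $w_a:=-\frac\eps a\log\sum_ie^{-au_i/\eps}$. If $\cP[u_i]\leq0$ for all $i$, then $\cP[w_\theta]\leq0$. If $\cP[u_i]\geq0$ for all $i$, then $\cP[w_\Theta]\geq0$.
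\end{lemma}

\begin{proof}
Let $\pi_i$ be the probability weights proportional to $e^{-au_i/\eps}$. Then $\nabla w_a=\bar p:=\sum\pi_i\nabla u_i$ and $\Delta w_a=\sum\pi_i\Delta u_i-\frac a\eps V$, where $V:=\sum\pi_i|\nabla u_i-\bar p|^2$. Therefore
\[ \cP[w_a]=\sum_i\pi_i\cP[u_i]+\frac a2V-\Big[\sum_i\pi_i\cH(x,\nabla u_i)-\cH(x,\bar p)\Big]. \]
By Taylor's formula at $\bar p$, the bracket lies between $\theta V/2$ and $\Theta V/2$.
\end{proof}

The next lemma is a deterministic counterpart of the entropy estimate of \cite{CD}, and rests on the same trace inequality.

\begin{lemma}[Change of variables]\label{lem:jac}
For every $s<T$ and every $\eps$, there is an injective $\mathcal C^1$ map $Y:\R^d\to\R^d$, with $|Y(y)-y|\leq C$ and $J:=\det\nabla Y\geq1/C$, such that
\[ A_{T-s}(y,Y(y))+g(Y(y))\leq\varphi^\eps_s(y)+\frac\eps{2\theta}\log J(y)+C\eps . \]
The constant $C$ does not depend on $(\eps,s,y)$.
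\end{lemma}

\begin{proof}
Choose $T'\in(s,T)$ with $T-T'\leq\eps$. Let $(Y_r)_{s\leq r\leq T'}$ be the flow of $b_r:=-\nabla_p\cH(\cdot,\nabla\varphi^\eps_r)$, which is bounded and $\mathcal C^1$ in space. Set $Y:=Y_{T'}$ and $D:=d\lambda-\Delta\varphi^\eps\geq0$. By \eqref{eq:apriori},
\[ \nabla\cdot b\geq\Tr\big[\nabla^2_{pp}\cH\,(\lambda\mathrm{Id}-\nabla^2\varphi^\eps)\big]-C\geq\theta D-C . \]
Liouville's formula gives $\log J\geq\theta\int_s^{T'}D_r(Y_r)\dd r-C$. On the other hand, \eqref{eq:visc} gives
\[ \frac{\mathrm d}{\mathrm dr}\varphi^\eps_r(Y_r)+\cL(Y_r,\dot Y_r)=-\frac\eps2\Delta\varphi^\eps_r(Y_r)\leq\frac\eps2D_r(Y_r). \]
We integrate over $[s,T']$ and let the curve rest during $[T',T]$, which costs at most $C\eps$. The result follows, because $|\varphi^\eps_{T'}-g|\leq C\eps$ by Theorem \ref{thm:sharp}(i) and Lemma \ref{lem:lap}.
\end{proof}

The barriers use the convex function $\beta(z):=\sqrt{1+|z|^2}-1$. It satisfies $\nabla^2\beta\leq\mathrm{Id}$ and
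\[ |\nabla\beta(z)|\leq\min(1,|z|),\qquad\beta(z)\geq\tfrac13\min(|z|,|z|^2),\qquad\beta(az)\geq a^2\beta(z)\quad(0\leq a\leq1). \]

\begin{proof}[Proof of the left inequality in \eqref{eq:CH}]
Let $\tau:=T-t\geq\eps$. For $y\in\R^d$, let $u^y$ solve \eqref{eq:visc} with datum $g^y:=g+\tau\beta((\cdot-y)/\tau)$. These data are $(\Lip g+1)$-Lipschitz, so the gradients of the $u^y$ are uniformly bounded. The data are also semiconcave with constant $C/\tau$.

In \eqref{eq:control}, use the control $\dot\gamma$, where $\gamma$ is optimal for $S_\tau g^y(x)$. It is bounded uniformly in $y$ by Lemma \ref{lem:lap}. The noise is centred and has variance at most $\eps\tau$ in each direction, so
\begin{equation}\label{eq:uy}
u^y_t(x)\leq S_\tau g^y(x)+C\eps\leq A_\tau(x,y)+g(y)+C\eps .
\end{equation}
Let $\Lambda$ be a finite subset of a lattice $y_0+\sqrt{\eps\tau}\,\mathbb Z^d$. Since $\frac\tau\eps\beta(z/\tau)\geq\beta(z/\sqrt{\eps\tau})$, we have
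\[ \sum_{y\in\Lambda}e^{-\Theta g^y/\eps}\leq Ce^{-\Theta g/\eps}, \]
with $C$ independent of $\Lambda$. Lemma \ref{lem:sup} and comparison propagate this inequality to time $t$. With \eqref{eq:uy}, we get
\[ \sum_{y\in\Lambda}e^{-\Theta(A_\tau(x,y)+g(y))/\eps}\leq Ce^{-\Theta\varphi^\eps_t(x)/\eps}. \]
Let $\Lambda$ exhaust the lattice, then average over $y_0$ in a cell. This is the desired inequality.
\end{proof}

\begin{proof}[Proof of the right inequality in \eqref{eq:CH}]
Set
\[ L_1:=(L+1)\sqrt d,\qquad C_0:=\sup_{z}|\cL(z,0)|+\sup_{z,\,|p|\leq L_1}|\cH(z,p)|,\qquad M:=2C_0+\sqrt d . \]
Let $\tau:=\min(\eps_0,T-t)\geq\eps$, where $\eps_0$ is fixed in Step 1. Write $f:=\varphi^\eps_{t+\tau}$, $G:=A_\tau(x,\cdot)+f$ and $B:=\overline B(x,M\tau)$.

\smallskip\emph{Step 1: a subsolution along each minimiser.}
For $y\in B$, take a minimiser $(\gamma,p)$ for $A_\tau(x,y)$, parametrised by $[t,t+\tau]$. Define
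\[ u^y_s(z):=-\int_t^s\cL(\gamma,\dot\gamma)\dd r+p(s)\cdot(z-\gamma(s))+C_1(s-t)\,\beta(z-\gamma(s)), \]
and $\eps_0:=1/C_1$, with $C_1\geq2$ to be chosen. Put $\zeta:=z-\gamma(s)$ and $\eta:=C_1(s-t)\nabla\beta(\zeta)$, so that $|\eta|\leq\min(1,|\zeta|)$. By \eqref{eq:ham},
\[ -\partial_su^y+\cH(z,\nabla u^y)=\big[\cH(\gamma+\zeta,p+\eta)-\cH-\nabla_x\cH\cdot\zeta-\nabla_p\cH\cdot\eta\big]-C_1\beta(\zeta), \]
where omitted arguments are $(\gamma,p)$. Since $p$ is bounded by Lemma \ref{lem:end}, the bracket is at most $C\min(|\zeta|,|\zeta|^2)$, with $C$ independent of $C_1$. We fix $C_1\geq3C$. As $\Delta u^y\geq0$, we obtain $\cP[u^y]\leq0$. Moreover $u^y_t(x)=0$, and Lemma \ref{lem:end} gives
\begin{equation}\label{eq:near}
u^y_{t+\tau}(z)\leq-A_\tau(x,z)+C\eps\qquad\text{if }|z-y|\leq\sqrt{d\eps\tau}.
\end{equation}

\emph{Step 2: superposition.}
Consider the closed cubes $Q$ of a grid of mesh $\sqrt{\eps\tau}$ that meet $B$. Let $y_Q$ minimise $G$ on $Q\cap B$, and set $u^Q:=u^{y_Q}+G(y_Q)$. By \eqref{eq:near}, $u^Q_{t+\tau}\leq f+C\eps$ on $Q\cap B$.

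To cover the complement of $B$, we add the $2d$ affine subsolutions $G(x)\pm L_1(z-x)_j+C_0(s-t)$. At time $t+\tau$, for $z\notin B$, the smallest of them is at most
\[ f(x)+2C_0\tau-(L+1)|z-x|\leq f(z). \]
At $(t,x)$ they equal $G(x)$, which is at least $G(y_Q)$ for a cube containing $x$.

The function $w_\theta$ built from this finite family lies below the minimum of the family. It is thus at most $f+C\eps$ at time $t+\tau$. Lemma \ref{lem:sup} and comparison give
\[ e^{-\theta\varphi^\eps_t(x)/\eps}\leq C\sum_Qe^{-\theta G(y_Q)/\eps}. \]
By Lemma \ref{lem:end} and the semiconcavity of $f$, there is a vector $q$ with $G(y_Q+z)\leq G(y_Q)+q\cdot z+C\eps$ for $|z|\leq\sqrt{\eps\tau}$. So $G\leq G(y_Q)+C\eps$ on half of the ball $B(y_Q,\sqrt{\eps\tau})$. These balls have bounded overlap, whence
\begin{equation}\label{eq:short}
e^{-\theta\varphi^\eps_t(x)/\eps}\leq C(\eps\tau)^{-d/2}\int_{\R^d}e^{-\theta G(y)/\eps}\dd y .
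\end{equation}
If $\tau=T-t$, this is the desired inequality.

\smallskip\emph{Step 3: long times.}
Otherwise $\tau=\eps_0$ is comparable to $T-t$. Apply Lemma \ref{lem:jac} with $s=t+\tau$. Concatenating curves, we get
\[ \varphi^0_t(x)+F_{t,x}(Y(y))\leq G(y)+\frac\eps{2\theta}\log J(y)+C\eps . \]
Since $J^{1/2}\leq CJ$, it follows that $e^{-\theta G/\eps}\leq Ce^{-\theta\varphi^0_t(x)/\eps}e^{-\theta F_{t,x}(Y)/\eps}J$. We insert this in \eqref{eq:short} and change variables.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
We drop the indices $(t,x)$. In (i) and (ii), constants may depend on this point.

(i) The function $F$ grows quadratically. Hence $\mathfrak d\leq d$, $\cN$ is bounded away from $\delta=0$, and $\Sigma:=\{F=0\}$ is compact. Let $y\in\Sigma$, and let $q$ be the final momentum of a minimiser from $x$ to $y$. Lemma \ref{lem:end} bounds $g$ from below near $y$ by a paraboloid of slope $q$. Together with semiconcavity, this gives
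\[ |g(y+z)-g(y)-q\cdot z|\leq C|z|^2,\qquad F(y+z)\leq C|z|^2,\qquad|z|\leq1, \]
uniformly in $y\in\Sigma$. By the second bound, $\{F\leq\delta\}$ contains the $c\sqrt\delta$-neighbourhood of $\Sigma$ for small $\delta$. So $\mathfrak d$ is at least the upper Minkowski dimension of $\Sigma$. By the first bound, $q=\nabla g(y)$ is a Lipschitz function of $y\in\Sigma$. Solving \eqref{eq:ham} backwards, we see that the initial momenta of optimal curves form a Lipschitz image of $\Sigma$. This image contains $D^*\varphi^0_t(x)$, because each $\nabla\varphi^0_t(x_n)$ is the initial momentum of an optimal curve from $x_n$, and optimality passes to the limit. This proves the bounds on $\mathfrak d$.

Next, for $\eta>0$,
\begin{equation}\label{eq:layer}
e^{-1}\cN(\eta)\leq\eta^{-d/2}\int e^{-F/\eta}\dd y=\int_0^\infty e^{-r}r^{d/2}\cN(\eta r)\dd r .
\end{equation}
For $\mathfrak d/2<a<d/2+1$, we have $\cN(\delta)\leq C(1+\delta^{-a})$, so the last integral is $O(\eta^{-a})$. We conclude by taking $\eta=\eps/\Theta$ and $\eta=\eps/\theta$ in \eqref{eq:CH}.

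(ii) The equivalence follows from \eqref{eq:CH}, \eqref{eq:layer} and the bound $\varphi^\eps-\varphi^0\leq C\eps$ of Theorem \ref{thm:known}. For the second claim, we adapt \cite[Section 3.2]{LTY}. A second-order expansion at $x$ gives $\varphi^0_t(x+z)\geq\varphi^0_t(x)+\bar p\cdot z-C|z|^2$, with $\bar p:=\nabla\varphi^0_t(x)$. Let $F(y)\leq1$, and let $p$ be the initial momentum of a minimiser from $x$ to $y$. By Lemma \ref{lem:end}, $p$ is bounded and
\[ \varphi^0_t(x+z)\leq\varphi^0_t(x)+F(y)+p\cdot z+C|z|^2,\qquad|z|\leq1. \]
Taking for $z$ a small multiple of $\bar p-p$ gives $F(y)\geq c|p-\bar p|^2$. By \eqref{eq:ham}, $y$ is a Lipschitz function of $p$. Thus $\{F\leq\delta\}$ has diameter $O(\sqrt\delta)$, and $\cN$ is bounded. Since $\varphi^0_t$ is semiconcave, Alexandrov's theorem provides the expansion almost everywhere.

(iii) Lemma \ref{lem:jac} gives $\exp(2\theta(\varphi^0_t-\varphi^\eps_t)/\eps)\leq CJ$, and $\int_BJ=|Y(B)|\leq C$. The other sign is covered by $\varphi^\eps-\varphi^0\leq C\eps$.
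\end{proof}

\begin{rem}[Sharpness of the pointwise bounds]\label{rem:aniso}
Let $\cH=\frac12(a_1p_1^2+a_2p_2^2)$ with $\{a_1,a_2\}=\{\theta,\Theta\}$, $T=1$ and $(t,x)=(0,0)$. Let $g=g_1(y_1)+g_2(y_2)$, where $g_1=-y_1^2/(2a_1)$ on $[-1,1]$, continued by its tangent lines. The equation splits, and the one-dimensional Cole-Hopf formula applies to each part.

If $g_2=0$, then $\mathfrak d=1$ and $\varphi^0-\varphi^\eps=\frac1{2a_1}\eps|\log\eps|+O(\eps)$. Both bounds in Corollary \ref{cor:sing}(i) are thus attained. If $g_2=|y_2|$, then $\log I^\eps_a=O(1)$, whereas $\varphi^0-\varphi^\eps=\frac12(\frac1{a_1}-\frac1{a_2})\eps|\log\eps|+O(\eps)$. So Theorem \ref{thm:CH} fails without semiconcavity.
\end{rem}

\subsection{Optimality of the constant}

The bound of Lemma \ref{lem:lap} is nearly attained when a full cone of characteristics meets at one point.

\begin{lemma}[A cone of characteristics]\label{lem:fan}
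Let $E>\sup\cH(\cdot,0)$ and $0<k<\kappa_E$. There exist $E'<E$, $f\in\cG_{E'}$, $x_0,v_0\in\R^d$ and $r,\tau_0,C>0$ with the following property. Set $\xi(s,x):=(x-x_0)/s-v_0$ and $U(s,x):=S_sf(x)$. On $\{0<s<\tau_0,\ |\xi|<3r\}$, the function $U$ is $\mathcal C^2$ and
\begin{equation}\label{eq:fan}
\partial_sU+\cH(x,\nabla U)=0,\qquad\Delta U\geq\frac ks,\qquad\big|(\partial_s+\nabla_p\cH(x,\nabla U)\cdot\nabla)\xi\big|\leq C .
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $\{\cH<E\}$ is dense in $\{\cH\leq E\}$. We can thus choose $(x_0,p_0)$ and $\rho>0$ such that $\cH<E$ and $\Tr[(\nabla^2_{pp}\cH)^{-1}]>k$ on $\overline B(x_0,\rho)\times\overline B(p_0,\rho)$. Set $v_0:=\nabla_p\cH(x_0,p_0)$ and
\[ f_0(y):=p_0\cdot(y-x_0)+\rho|y-x_0|,\qquad f:=\chi\max(-\delta,\min(f_0,\delta)), \]
where $\chi$ is a cut-off supported in $B(x_0,\rho)$ and equal to $1$ near $x_0$. Up to $O(\delta)$, $\nabla f$ is a convex combination of $0$ and $\nabla f_0$. For small $\delta$, we get $f\in\cG_{E'}$ with $E'<E$, and $f=f_0$ near $x_0$.

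Let $|\xi(s,x)|<3r$ with $s$ small. An optimal curve for $S_sf(x)$ has bounded velocity and acceleration. It ends at a point $y=x_0+O(s)$, with a momentum $q\in\partial f_0(y)$. In particular $|q-p_0|\leq\rho$ and $(y-x_0)\cdot(q-p_0)\geq0$, and $y=x_0$ if $|q-p_0|<\rho$. By \eqref{eq:ham},
\[ \xi=\frac{y-x_0}s+\nabla_p\cH(x_0,q)-\nabla_p\cH(x_0,p_0)+O(s). \]
Taking the scalar product with $q-p_0$ and using uniform convexity, we get $|q-p_0|\leq C(r+s)$. For small $r$ and $\tau_0$, this forces $|q-p_0|<\rho$ and $y=x_0$.

Let $(X_s(q),\Pi_s(q))$ be the flow of \eqref{eq:ham} run backwards for a time $s$ from $(x_0,q)$. We have shown that $x=X_s(q)$. Uniformly on $\overline B(p_0,\rho)$,
\[ \nabla_qX_s=s\,\nabla^2_{pp}\cH(x_0,q)+o(s),\qquad\nabla_q\Pi_s=\mathrm{Id}+O(s). \]
For small $\tau_0$, $X_s$ is strictly monotone, and $(s,q)\mapsto(s,X_s(q))$ is a $\mathcal C^1$ diffeomorphism of $(0,\tau_0)\times B(p_0,\rho)$ onto its image. So $q$ is a $\mathcal C^1$ function of $(s,x)$. The identities $\nabla U=\Pi_s(q)$ and $\partial_sU=-\cH(x,\nabla U)$ hold a.e., and show that $U$ is $\mathcal C^2$. Moreover $s\nabla^2U=\nabla^2_{pp}\cH(x_0,q)^{-1}+o(1)$, which gives the bound on $\Delta U$. The last quantity in \eqref{eq:fan} is $s^{-1}|\dot X_s-(X_s-x_0)/s|$, which is bounded because the acceleration is.
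\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Take $U$ from Lemma \ref{lem:fan} and fix a small $\tau<\min(\tau_0,T,1)$. For small $\eps$, set $N:=|\log\eps|$, $s_0:=\eps N^2$ and
\[ \Gamma:=\{s_0\leq s\leq\tau,\ |\xi|\leq r\},\qquad W:=U-2\kappa_E\,\eps N|\xi|^2/r^2 . \]
On $\Gamma$, we have $|\nabla(W-U)|\leq C\eps N/s\leq1$ and $|\Delta(W-U)|\leq C\eps N/s^2$. Taylor's formula and \eqref{eq:fan} give
\begin{equation}\label{eq:W}
|\partial_sW+\cH(x,\nabla W)|-\frac\eps2\Delta W\leq-\mu(s),\qquad\mu(s):=\frac{k\eps}{2s}-C\eps N-\frac{C\eps^2N^2}{s^2},
\end{equation}
with $C$ independent of $(\eps,\tau)$. Note that
\[ \int_{s_0}^\tau\mu=\Big(\frac k2-C\tau+o(1)\Big)\eps N . \]
The integral of $\mu$ over any subinterval of $[s_0,\tau]$ is at most $\kappa_E\eps N$. By part (i), so is $\|\varphi^\eps-\varphi^0\|_\infty$. These two facts give the required ordering on $\{|\xi|=r\}$ in both comparisons below.

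\smallskip\emph{Positive side.}
Take $g_+:=f$. Then $\varphi^0_{T-s}=U(s,\cdot)$, and $u(s,\cdot):=\varphi^\eps_{T-s}$ solves $\partial_su+\cH(x,\nabla u)=\frac\eps2\Delta u$. By part (i), $u\geq U-C\eps\log N$ at $s=s_0$. By \eqref{eq:W}, $W+\int_{s_0}^s\mu-C\eps\log N$ is a subsolution, and it lies below $u$ on the parabolic boundary of $\Gamma$. At $s=\tau$, $\xi=0$, comparison gives $\varphi^\eps-\varphi^0\geq(k/2-C\tau-o(1))\eps N$.

\smallskip\emph{Negative side.}
Now build $U$ and $W$ from $\check\cH$. The function $\psi:=-U(\tau,\cdot)$ belongs to $\cG_{E'}$ and is $\mathcal C^2$ on the ball $\{|\xi(\tau,\cdot)|<3r\}$. Let $\chi$ be a smooth cut-off supported in this ball and equal to $1$ on $\{|\xi(\tau,\cdot)|\leq2r\}$. Let $\psi_\delta$ be a mollification of $\psi$ at scale $\delta$, and set
\[ g_-:=\chi\psi+(1-\chi)(\psi_\delta+\delta\Lip\psi)\geq\psi . \]
This function is $\mathcal C^2$ with bounded Hessian. By convexity, $\cH(x,\nabla g_-)\leq E'+O(\delta)$, so $g_-\in\cG_E$ for small $\delta$.

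We claim that $\varphi^0_{T-\tau+s}(x)=-U(s,x)$ on $\Gamma$. The inequality $\geq$ follows from $g_-\geq\psi$ and $U(\tau,y)\leq U(s,x)+A_{\tau-s}(x,y)$. For the converse, follow $\dot y=\nabla_p\check\cH(y,\nabla U)$ from $(s,x)$ to time $\tau$. By \eqref{eq:fan}, this curve stays in $\{|\xi|\leq2r\}$ if $\tau$ is small. Along it, the derivative of $U$ equals $\cL(y,\dot y)$. Its total cost is therefore $-U(s,x)$.

The function $u(s,\cdot):=-\varphi^\eps_{T-\tau+s}$ solves $-\partial_su-\check\cH(x,\nabla u)=\frac\eps2\Delta u$, and equals $U$ on $\Gamma\cap\{s=\tau\}$. By \eqref{eq:W} for $\check\cH$, $W+\int_s^\tau\mu$ is a subsolution of this backward equation. It lies below $u$ on $\{s=\tau\}$ and on $\{|\xi|=r\}$. At $s=s_0$, $\xi=0$, comparison gives $\varphi^0-\varphi^\eps\geq(k/2-C\tau-o(1))\eps N$.

Since $k<\kappa_E$ is arbitrary and $\tau$ is arbitrarily small, the proof is complete.
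\end{proof}

\section{General convex Hamiltonians}\label{sec:conv}

Let $\cH=h(p)$ be locally Lipschitz, and convex on the compact convex set $K$. The condition $\nabla g\in K$ means that $g(\cdot+z)\leq g+\max_{p\in K}p\cdot z$ for all $z$. By comparison, it is inherited by $\varphi^\eps_t$ and $\varphi^0_t$. For all large $M$, we have $h(p)=\max_{|v|\leq M}\{-v\cdot p-\ell(v)\}$ on $K$. Hence \eqref{eq:control} holds for $\eps\geq0$, with running cost $\ell$ and bounded controls. Since $\ell$ and $g$ are Lipschitz, truncation allows all integrable controls.

The function $\ell$ is convex and Lipschitz. So $\omega$ is continuous and nondecreasing, and $\omega(\sigma)\leq C\sqrt\sigma$.

\begin{lemma}[Gaussian regularisation]\label{lem:gauss}
For $0<\sigma\leq\sigma'\leq2\sigma$,
\[ \Delta\ell^{\sigma'}\geq2^{-d/2}\Delta\ell^\sigma,\qquad0\leq\ell^\sigma-\ell\leq\sigma\Delta\ell^\sigma\leq2^{1+d/2}\omega(\sigma). \]
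\end{lemma}

\begin{proof}
Since $\Delta\ell$ is a nonnegative measure, the first bound follows by comparing Gaussian densities. The function $j(a):=\E\,\ell(v+aZ)$ is convex and even. Thus $0\leq j(a)-j(0)\leq aj'(a)$, and $aj'(a)=\sigma\Delta\ell^\sigma(v)$ for $a=\sqrt\sigma$. Finally, $\omega(\sigma)\geq\ell^{2\sigma}-\ell^\sigma=\frac12\int_\sigma^{2\sigma}\Delta\ell^{\sigma'}\dd\sigma'$.
\end{proof}

\subsection{Error estimate}

We allow a source term, as in \cite{CG}. Let $f:[0,T]\times\R^d\to\R$ be bounded and Lipschitz, with $\Delta f_t\leq\Lambda$ in the sense of distributions for some $\Lambda\geq0$. We add $f$ to the right-hand sides of \eqref{eq:visc} and \eqref{eq:inv}, and to the running cost. If $f\neq0$, we take for $K$ the ball centred at $0$ of radius $\Lip g+T\Lip f$, which contains the gradients of the solutions.

\begin{proposition}\label{pro:upper}
In this setting, $\|\varphi^\eps-\varphi^0\|_\infty\leq C_d\int_0^T\omega(\eps/s)\dd s+\Lambda T^2\eps$.
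\end{proposition}

\begin{proof}
Fix $t<T$ and $x$. For the upper bound, let $\gamma$ be a Lipschitz curve with $\gamma(t)=x$. Let $b$ be the Brownian bridge, $\mathrm db_s=-\frac{b_s}{T-s}\dd s+\mathrm dB_s$ with $b_t=0$. The control $\alpha_s:=\dot\gamma(s)-\sqrt\eps\,b_s/(T-s)$ yields $X=\gamma+\sqrt\eps\,b$, so that $X_T=\gamma(T)$. The variable $\alpha_s-\dot\gamma(s)$ is an isotropic centred Gaussian, with variance at most $\eps/(T-s)$. Hence
\[ \E\,\ell(\alpha_s)\leq\ell(\dot\gamma(s))+\omega\Big(\frac\eps{T-s}\Big),\qquad\E f_s(X_s)\leq f_s(\gamma(s))+\Lambda T\eps . \]
Integrating and optimising over $\gamma$ bounds $\varphi^\eps_t(x)-\varphi^0_t(x)$ from above.

For the lower bound, we regularise the Lagrangian at a scale that depends on time. For $0<\tau\leq T-t$, set
\[ a_\tau(y):=\inf_{\gamma(0)=x,\ \gamma(\tau)=y}\int_0^\tau\big[\ell^{\eps/r}(\dot\gamma(r))+f_{t+r}(\gamma(r))\big]\dd r . \]
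Write $\gamma(r)=x+\frac r\tau(y-x)+\zeta(r/\tau)$, where $\zeta$ is Lipschitz on $[0,1]$ and vanishes at both ends. This expresses $a$ as an infimum over $\zeta$ of functions of $(\tau,y)$. The map $(\tau,w)\mapsto\tau\ell(w/\tau)$ is Lipschitz, so these functions are equicontinuous, and uniformly Lipschitz in $y$. Since $\sup\Delta\ell^\sigma$ is nonincreasing in $\sigma$, Lemma \ref{lem:gauss} bounds their Laplacians in $y$ by
\[ \frac1{\tau^2}\int_0^\tau\sup\Delta\ell^{\eps/r}\dd r+\Lambda T\leq k(\tau):=\frac{2^{1+d/2}}\eps\,\omega\Big(\frac\eps\tau\Big)+\Lambda T . \]
A continuous infimum of superharmonic functions is superharmonic, so $\Delta a_\tau\leq k(\tau)$.

Let $\psi_s:=\varphi^0_t(x)-a_{s-t}$. Since $\ell^\sigma\geq\ell$, we have $\psi_T\leq g$. Extending curves by a segment, as in the proof of Theorem \ref{thm:sharp}(i), we get in the viscosity sense
\[ -\partial_s\psi+\max_{|v|\leq M}\{-v\cdot\nabla\psi-\ell(v)\}\leq f_s+\omega\Big(\frac\eps{s-t}\Big). \]
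By $(\ast)$ and comparison, for $s>t$,
\[ \varphi^\eps_s(x)\geq\varphi^0_t(x)-a_{s-t}(x)-\int_0^T\Big[\omega\Big(\frac\eps\tau\Big)+\frac\eps2k(\tau)\Big]\dd\tau . \]
The constant curve shows that $\limsup_{\tau\to0}a_\tau(x)\leq0$. We conclude by letting $s\downarrow t$.
\end{proof}

\subsection{Explicit data and optimality of the rates}

A single concave datum, independent of $\eps$, gives the lower bound in \eqref{eq:convex}.

\begin{proposition}\label{pro:lower}
Let $f=0$ and $g(y):=-T\ell(y/T)$. Then $\nabla g\in K$ and, for $0<s\leq T$,
\[ \varphi^0_0(0)-\varphi^\eps_0(0)\geq s\,\omega\Big(\frac\eps s\Big)\Big(1+2^{-1-d/2}\log\frac Ts\Big). \]
\end{proposition}

\begin{proof}
We have $-\nabla\ell\in K$, and the Hopf-Lax formula gives $\varphi^0_0(0)=0$. Fix $v\in\R^d$ and let $\sigma:=\eps/s$. Starting from $X_0=0$, use the control $\alpha_r=v$ for $r\leq s$, and $\alpha_r=X_r/r$ afterwards. For $r\geq s$, we have $\mathrm d(X_r/r)=\sqrt\eps\dd B_r/r$. So $X_r/r$ is Gaussian with mean $v$ and variance $2\sigma-\eps/r\in[\sigma,2\sigma]$. With $j(r):=\ell^{2\sigma-\eps/r}(v)$, formula \eqref{eq:control} gives
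\[ -\varphi^\eps_0(0)\geq Tj(T)-\int_s^Tj(r)\dd r-s\ell(v)=s(\ell^\sigma-\ell)(v)+\int_s^Trj'(r)\dd r . \]
By Lemma \ref{lem:gauss},
\[ rj'(r)=\frac\eps{2r}\Delta\ell^{2\sigma-\eps/r}(v)\geq2^{-1-d/2}\,\frac sr\,(\ell^\sigma-\ell)(v). \]
We integrate and take the supremum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Propositions \ref{pro:upper} and \ref{pro:lower} give \eqref{eq:convex}. Let $\mathcal S$ be the supremum in \eqref{eq:convex}, with $\eps\leq T$. Splitting the integral at $s=\eps$ gives
\[ \int_0^T\omega(\eps/s)\dd s\leq C\eps+\mathcal S\log\big(1+\log(T/\eps)\big). \]
Moreover $\mathcal S\geq\eps\,\omega(1)$, and $\omega(1)>0$ unless $\ell$ is affine, in which case both sides of \eqref{eq:convex} vanish. This proves the claim on the ratio.

(i) Let $q:=m/(m-1)\in(1,2)$. The gradient $\nabla\ell(v)$ is the projection of $|v|^{q-2}v$ onto $K$, and is therefore $(q-1)$-H\"older. Hence $\omega(\sigma)\leq C\sigma^{q/2}$. Near $0$ we have $\ell(v)=|v|^q/q$, so $\omega(\sigma)\geq\ell^\sigma(0)\geq c\sigma^{q/2}$ for $\sigma\leq1$. Both sides of \eqref{eq:convex} are thus of order $\eps^{q/2}$.

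(ii) The change $\varphi\mapsto-\varphi$ replaces $h$ by $-h(-\,\cdot)$, and exchanges convexity and concavity. If $\nabla^2h$ is positive definite on $K$, then $\nabla\ell$ is Lipschitz. So $\omega(\sigma)\leq C\min(\sigma,\sqrt\sigma)$, and \eqref{eq:convex} gives the rate. The negative definite case follows by symmetry.

In all other cases, by connectedness, $n\cdot\nabla^2h(p)n=0$ for some $p\in K$ and some unit vector $n$. Fix $\eta>0$. There is a segment $K'=\{p_1+rn:|r|\leq\rho\}\subset K$, with $\rho>0$, along which the second derivative of $h$ lies in $[-\eta,\eta]$. Passing to a subsegment and using the symmetry, we may assume that it lies in $[0,\eta]$. Define $\ell$ and $\omega$ from $K'$. For $v:=-\nabla h(p_1)$,
\[ \ell(v+z)-\ell(v)+p_1\cdot z\geq\max_{|r|\leq\rho}\Big\{-r\,n\cdot z-\frac{\eta r^2}2\Big\}. \]
The right-hand side is nonnegative, and equals $(n\cdot z)^2/(2\eta)$ for small $z$. Thus $\liminf_{\sigma\to0}\omega(\sigma)/\sigma\geq1/(2\eta)$. We apply \eqref{eq:convex} on $K'$ with $s=\eps/\sigma$, and let first $\eps\to0$, then $\sigma\to0$. Since $\cE_K\geq\cE_{K'}$, we get
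\[ \liminf_{\eps\to0}\frac{\cE_K(\eps)}{\eps|\log\eps|}\geq\frac1{2C_d\,\eta}. \]
As $\eta$ is arbitrary, this ratio tends to infinity.
\end{proof}

\begin{rem}[Periodic setting]\label{rem:torus}
For $h=|p|^m/m$, Proposition \ref{pro:upper} gives the rate $\eps^{q/2}$, $q=m/(m-1)$, for periodic data and sources in particular. This rate is optimal on the torus as well. Let $g$ be the periodic extension of $-\chi(y)|y|^q/(qT^{q-1})$, where $\chi$ is a smooth cut-off supported in $(-\frac12,\frac12)^d$ and equal to $1$ near $0$. This datum is Lipschitz and semiconcave, and $\varphi^0_0(0)=0$ by the Hopf-Lax formula. The zero control gives $\varphi^\eps_0(0)\leq\E\,g(\sqrt{\eps T}Z)\leq-c\,\eps^{q/2}$.
\end{rem}

\end{document}
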